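\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rb}{\bar\rho}

\begin{document}
\title{Local limit theorems for oscillating random walks:\\ membranes, sharp moment conditions and stable increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Markov chains on $\ZZ$ with one step law on the left, another on the right, and arbitrary transitions from a finite set, the membrane. When one step law is centered with finite variance, we prove local limit theorems of order $n^{-1/2}$ and $n^{-3/2}$ under moment conditions that are necessary and sufficient in the doubly centered finite variance case and in the transient case. In the former case the theorem is uniform in both endpoints. Under Cram\'er type conditions we determine the asymptotics for all drifts and all finite membranes, which settles the three-media problem left open by Peign\'e, Pham and Vo. For two media we also treat increments attracted to stable laws, possibly of different indices.
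\end{abstract}

\noindent Keywords and phrases: local limit theorem, oscillating random walk, membrane, strong renewal theorem.

\section{Introduction}

Suppose that a space consists of homogeneous ends attached to a bounded piece. One would like to deduce the long-time behavior of the transition probabilities on the whole space from what is known on each end. The basic one-dimensional example is the oscillating random walk, which moves on $\ZZ$ with a step law $\mu$ on the left of the origin and a step law $\mu'$ on the right.

Kemperman \cite{Ke} introduced this chain and obtained a recurrence criterion by Wiener--Hopf methods. Rogozin and Foss \cite{RF} studied recurrence for laws attracted to stable laws. Convergence to skew Brownian motion is proved in \cite{PV}, and in \cite{IP} for walks perturbed on a finite set. The known local limit theorems are the following.

$\bullet$ {\it Three media.} Peign\'e, Pham and Vo \cite{PPV} allow a third law $\mu_0$ at the origin. When one side is centered, they obtain asymptotics of order $n^{-1/2}$ or $n^{-3/2}$. They assume moments of order $3+\delta$ for the jumps towards the origin on a centered side, of order $2+\delta$ or $5/2+\delta$ on a drifted side, and of order $1+\delta$ for $\mu_0$. When the decay is exponential they treat only $\mu_0=\mu$, and leave three media open.

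$\bullet$ {\it Two centered media.} Elvey Price, Peign\'e and Wachtel \cite{EPW} recently proved a local limit theorem for Kemperman's walk. I have seen only parts of that preprint. As far as I can tell, it concerns centered laws with finite variance and a mixture of $\mu$ and $\mu'$ at the origin. No novelty is claimed here in that setting.

$\bullet$ {\it Related models.} See Lalley \cite{La} for walks on a half-line with a finite reflecting zone, and Dolgopyat and Goldsheid \cite{DG} for walks on a strip.

In this paper the origin is replaced by an arbitrary finite membrane. We weaken the moment assumptions of \cite{PPV}, show in the main cases that the new ones cannot be weakened, and settle the exponential regimes. For two media we go beyond finite variance.

We keep from \cite{PPV} the idea of cutting trajectories when they change medium, but we need no spectral theory for the switching operator. The chain is killed on a large interval, so that crossings are rare. Crossings before the longest sojourn are estimated forwards in time and those after it backwards. Estimating on both sides is what removes the third moment.

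\section{The model, the hypotheses and the results}

Let $\mathcal X=(X_n)_{n\ge0}$ be a Markov chain on $\ZZ$ with transition matrix $p$, and put $p_n(x,y)=\PP_x[X_n=y]$. We assume that, for some $m\geq0$,
\[
p(x,y)=\mu(y-x)\quad\text{if }x<-m,\qquad p(x,y)=\mu'(y-x)\quad\text{if }x>m .
\]
The rows indexed by the {\it membrane} $M=\{-m,\dots,m\}$ are arbitrary. The model of \cite{PPV} is the case $m=0$. Let $\xi,\xi'$ have laws $\mu,\mu'$, and let $S,S'$ be the corresponding random walks started at $0$. Two hypotheses are always in force.

{\bf O1.} {\it $\mu$ and $\mu'$ are strongly aperiodic: neither is carried by a coset of a proper subgroup of $\ZZ$.}

{\bf O2.} {\it $\mathcal X$ is irreducible.}

\noindent In every statement below, one of the two laws charges both half-lines. By {\bf O1} it then has loops of all large lengths, so $\mathcal X$ is aperiodic.

\medskip\noindent{\bf Moment conditions.} Let $H$ be the first strictly positive value of $S$, with $H=0$ if there is none.

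{\bf M1.} $\EE[H]<\infty$.

{\bf M2.} $\sum_{y>0}y\,p(a,y)<\infty$ for all $a\in M$.

{\bf M3.} $\sum_{y<0}|y|\,p(a,y)<\infty$ for all $a\in M$.

\noindent Suppose that $\xi$ is integrable. Then {\bf M1} holds if $\EE[\xi]>0$, and also if $\xi$ is centered with finite variance. If $\EE[\xi]<0$, it is equivalent to $\EE[(\xi^+)^2]<\infty$ \cite{KW}. For general centered $\xi$ it is decided by Chow's integral test \cite{Ch}.

\begin{theo}\label{T1}
Assume that $\mu'$ is centered with finite variance $\sigma'^2$ and that $\mu$ has a finite mean.

(i) Let $\EE[\xi]\ge0$. Under {\bf M1--M3}, $\mathcal X$ is recurrent and, with $\nu$ its invariant measure,
\begin{equation}\label{Cy}
p_n(x,y)\sim\frac{C_y}{\sqrt n},\qquad C_y=\sqrt{\frac2\pi}\,\frac{\nu(y)}{\sigma\nu(-\infty)+\sigma'\nu(+\infty)} .
\end{equation}
The term $\sigma\nu(-\infty)$ is present only when $\mu$ is centered with finite variance $\sigma^2$. The limits $\nu(\pm\infty)$ that appear exist in $(0,\infty)$.

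Conversely, suppose that {\bf M1} or {\bf M2} fails, or that $\mu$ is centered with finite variance and {\bf M3} fails. Then $\sum_{k\le n}p_k(x,y)=o(\sqrt n)$.

(ii) Let $\EE[\xi]<0$. Then $n^{3/2}p_n(x,y)$ converges to a limit in $(0,+\infty]$. The limit is finite if and only if {\bf M1} and {\bf M2} hold.
\end{theo}

Up to reflection, this covers the cases (Z,Z), (P,Z) and (Z,P) of \cite[Theorem 2.1]{PPV}. The next result is the analogue of Gnedenko's theorem. Put $\sigma(x)=\sigma$ for $x<0$, $\sigma(x)=\sigma'$ for $x\ge0$, and $\bar x=|x|/\sigma(x)$.

\begin{theo}\label{T2}
Assume that $\mu$ and $\mu'$ are centered with finite variances, and that {\bf M2} and {\bf M3} hold. Then, uniformly in $(x,y)\in\ZZ^2$,
\[
\sqrt n\,p_n(x,y)=\frac{\mathbf 1_{\{xy>0\}}}{\sigma(y)\sqrt{2\pi}}\Big(e^{-(\bar x-\bar y)^2/2n}-e^{-(\bar x+\bar y)^2/2n}\Big)+C_y\,e^{-(\bar x+\bar y)^2/2n}+o(1).
\]
\end{theo}

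We turn to arbitrary drifts. Let $L(t)=\EE[e^{t\xi}]$ and $\mu^t(j)=e^{tj}\mu(j)/L(t)$, and define $L'$ and $\mu'^{\,t}$ in the same way. For real $s,s'$ consider the condition
\begin{equation}\label{X}
\sum_{j>0}j^2e^{\max(s,s')j}\mu(j)+\sum_{j<0}j^2e^{\min(s,s')j}\mu'(j)<\infty .
\end{equation}

{\bf C.} {\it There are $\lambda,\lambda'$ such that $\mu^\lambda$ and $\mu'^{\,\lambda'}$ are centered with finite variance, \eqref{X} holds for $(s,s')=(\lambda,\lambda')$, and $\sum_{y<0}|y|e^{\lambda y}p(a,y)+\sum_{y>0}ye^{\lambda'y}p(a,y)<\infty$ for all $a\in M$.}

\noindent For example, {\bf C} holds if $\mu$ and $\mu'$ charge both half-lines and all rows of $p$ have all exponential moments. Put $\rb=\max(L(\lambda),L'(\lambda'))$ and
\begin{equation}\label{kappa}
\kappa=\sum_{n\ge1}\rb^{\,-n}\,\PP_0[\mathcal X\text{ first returns to }0\text{ at time }n]\in(0,+\infty].
\end{equation}

\begin{theo}\label{T3}
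Under {\bf C}, there are constants $C_{x,y}\in(0,\infty)$ such that
\[
p_n(x,y)\sim C_{x,y}\times\begin{cases}\rho_{\mathcal X}^{\,n}\ \text{ for some }\rho_{\mathcal X}>\rb&\text{if }\kappa>1,\\ \rb^{\,n}n^{-1/2}&\text{if }\kappa=1,\\ \rb^{\,n}n^{-3/2}&\text{if }\kappa<1.\end{cases}
\]
\end{theo}

A trichotomy of this form is familiar from pinning models \cite{Gi}. For three media, $\kappa$ is a linear functional of $\mu_0$, which we compute in Subsection \ref{three}.

The last result concerns two media and allows infinite variance on both sides.

{\bf S.} {\it $p(x,y)=\mu(y-x)$ for $x\le0$ and $p(x,y)=\mu'(y-x)$ for $x\ge1$. The sequences $S_n/c_n$ and $S'_n/c'_n$ converge in law to stable variables $Z,Z'$ of indices $\alpha,\alpha'\in(0,2]$. Each of $Z,Z'$ takes both signs, and is symmetric if its index is $1$. The ratio $c'_n/c_n$ has a limit in $[0,+\infty]$.}

\noindent The last requirement is automatic if $\alpha\ne\alpha'$, or if both attractions are normal. Let $V(v)$ be the expected number of strict ascending ladder points of $S$ in $[0,v]$, the origin included. Let $V'$ be the same function for $-S'$. Put $\beta=\alpha\PP[Z>0]$, $\beta'=\alpha'\PP[Z'<0]$ and $b_n=\min(c_n,c_n')$.

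\begin{theo}\label{T4}
Under {\bf S}, there are constants $C_y\in(0,\infty)$, independent of $x$, such that
\[
p_n(x,y)\sim C_y\,\frac{V(b_n)V'(b_n)}{n\,b_n}.
\]
This sequence is regularly varying with index $-1+(\beta+\beta'-1)/\max(\alpha,\alpha')$.
\end{theo}

Three points are not settled here. Theorem \ref{T4} does not allow a membrane. Condition {\bf M3} is shown to be necessary only in the doubly centered finite variance case. Transient walks with two non-zero drifts are treated only under {\bf C}.

Section \ref{s3} collects estimates for classical walks, and Section \ref{s4} contains the decompositions of trajectories. Section \ref{s5} proves Theorem \ref{T1}(i) and Theorem \ref{T2}. Section \ref{s6} proves Theorem \ref{T1}(ii) and Theorem \ref{T3}. Section \ref{s7} proves Theorem \ref{T4}. The letters $C,c$ denote positive finite constants that may change from line to line.

\section{Ladder variables and fluctuations of classical random walks}\label{s3}

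Let $Y$ be a random walk on $\ZZ$ with a strongly aperiodic step law. We will take $Y=-S$ or $Y=S'$, possibly after tilting. For $x,y\ge1$ put
\[
\tau(x)=\inf\{n: x+Y_n\le0\},\qquad g_n(x,y)=\PP[x+Y_n=y,\ \tau(x)>n],\qquad g=\sum_{n\geq0}g_n .
\]
By time reversal, $g_n(x,y)$ equals the same quantity for $-Y$ evaluated at $(y,x)$. We often use the concentration bound $\sup_w\PP[Y_n=w]\le C/\sqrt n$.

When $Y$ has mean $\le0$, let $t_0=0<t_1<\cdots$ be its strict descending ladder epochs. Put $\tau=t_1$, $H_Y=-Y_\tau$, and
\[
R_z(x)=\sum_{k\ge0}\EE[z^{t_k};\,-Y_{t_k}<x],\qquad R=R_1 .
\]
Then $x/\EE[H_Y]\le R(x)\le x$, the first inequality by Wald's identity. Telescoping over the ladder epochs gives
\begin{equation}\label{tel}
\EE[1-z^{\tau(x)}]=R_z(x)\,\EE[1-z^\tau].
\end{equation}

\subsection{The centered case}

\begin{lemma}\label{cent}
Let $Y$ be centered with finite variance $\sigma_Y^2$.
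\begin{enumerate}
\item[a)] $g_n(x,y)\le Cx^iy^j(n+1)^{-(1+i+j)/2}$ for $i,j\in\{0,1\}$.
\item[b)] $n^{3/2}g_n(x,y)\to R(x)\hat R(y)$, for a positive finite function $\hat R$.
\item[c)] $g(x,y)\le C\min(x,y)$, and $g(x,\infty):=\lim_{y\to\infty}g(x,y)=2\EE[H_Y]R(x)/\sigma_Y^2$.
\end{enumerate}
\end{lemma}

These facts are known. For a), cut $[0,n]$ into three equal parts. Use $\PP[\tau(x)>n]\le Cx/\sqrt n$ on the first, the concentration bound on the second, and time reversal on the third. For b), see \cite{Do} or \cite[Lemma 3.1]{PPV}. For c), decomposition at the minimum gives $g(x,y)=\sum_{k=1}^{\min(x,y)}u_-(x-k)u_+(y-k)$ \cite[\S19]{Sp}. Here $u_-$ and $u_+$ are the renewal sequences of the strict descending and weak ascending ladder heights. Apply the renewal theorem, recalling that the means of these two heights have product $\sigma_Y^2/2$ \cite[XVIII.5]{Fe}.

\begin{lemma}\label{abel}
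Let $Y$ have a finite mean $\le0$, and let $\EE[H_Y]<\infty$. As $z\uparrow1$, the ratio $\EE[1-z^\tau]/\sqrt{1-z}$ tends to a limit $\chi$. If $Y$ is centered with finite variance then $\chi=\sqrt2\,\EE[H_Y]/\sigma_Y$. Otherwise $\chi=0$.
\end{lemma}

\begin{proof}
If the mean is negative, then $\EE[\tau]<\infty$ and $\chi=0$. Let $Y$ be centered, with $\sigma_Y\le\infty$. Differentiate at $t=0^+$ the Wiener--Hopf identity
\[
1-\EE[z^\tau e^{-tH_Y}]=\exp\Big(-\sum_{n\geq1}\frac{z^n}n\EE[e^{tY_n};Y_n<0]\Big).
\]
This gives $\EE[z^\tau H_Y]=\EE[1-z^\tau]\sum_nz^n\EE[Y_n^-]/n$. Moreover $\EE[Y_n^-]/\sqrt n=\EE|Y_n|/(2\sqrt n)\to\sigma_Y/\sqrt{2\pi}$. For $\sigma_Y<\infty$ this follows from the central limit theorem. For $\sigma_Y=\infty$ it follows from the Marcinkiewicz--Zygmund inequality and the law of large numbers. Hence $\sqrt{1-z}\sum_nz^n\EE[Y_n^-]/n\to\sigma_Y/\sqrt2$.
\end{proof}

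\subsection{The non-centered case}

\begin{lemma}\label{drift}
Let $Y$ have a finite positive mean, and let $\EE[(Y_1^-)^2]<\infty$. Then $g\le C$, $g_n(x,y)\le Cy(n+1)^{-3/2}$, and $n^{3/2}g_n(x,y)\to0$ for fixed $x,y$.
\end{lemma}

\begin{proof}
The first claim follows from transience. Truncate the steps from above to obtain a walk $Y^\circ\le Y$ with finite variance and mean $b>0$. For $k\ge2y/b$,
\[
\PP[Y_k\le y]\le\frac4{b^2k}\,\EE\Big[\frac{(Y^\circ_k-kb)^2}k;\ |Y_k^\circ-kb|\ge kb/2\Big].
\]
The expectation is bounded, and it tends to $0$ by uniform integrability. Thus $\PP[Y_k\le y]\le Cy/k$ for all $k,y\ge1$, and $\PP[Y_k\le y]=o(1/k)$ for fixed $y$. If $Y_n=y-x$, the increment of $Y$ over one of the two halves of $[0,n]$ is at most $y$. Apply the preceding estimates to that half and the concentration bound to the other.
\end{proof}

\section{On the crossings of $\mathcal X$}\label{s4}

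\subsection{Decomposition of the trajectories}

Fix $N\ge m$. Put $A=\{-N,\dots,N\}$, $D_-=\{x<-N\}$, $D_+=\{x>N\}$, $D=D_-\cup D_+$, and $d(x)=|x|-N$ on $D$. Let $T=\inf\{n\ge1:X_n\in A\}$. A {\it sojourn} is a maximal stretch of time spent in one of the half-lines $D_\pm$. We use three families of matrices on $D$.
\begin{itemize}
\item $G_n(x,y)$ is the probability of going from $x$ to $y$ in $n$ steps within one half-line. It equals $g_n(d(x),d(y))$, with $Y=-S$ on $D_-$ and $Y=S'$ on $D_+$. We put $G=\sum_nG_n$.
\item $J(x,y)=p(x,y)$ if $x$ and $y$ lie in different half-lines, and $J(x,y)=0$ otherwise.
\item $K_n(x,y)=\PP_x[X_n=y,\ T>n]$.
\end{itemize}
Sorting trajectories by their number $k$ of crossings gives
\begin{equation}\label{K}
K_n=\sum_{k\ge0}\ \sum_{n_0+\dots+n_k+k=n}G_{n_0}JG_{n_1}\cdots JG_{n_k}.
\end{equation}

\subsection{A local limit theorem for a sequence of kernels}

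The next lemma is a form of the ``one big jump'' principle of \cite{CNW}. Its limit formula is that of \cite[Theorem 4.2]{PPV}. The difference is that we use two weights and require only pointwise convergence.

\begin{lemma}\label{big}
Let $G_n$ and $J$ be non-negative matrices on a countable set. Put $G=\sum_nG_n$ and define $K_n$ by \eqref{K}. Suppose that, for positive functions $h,\hat h$ and constants $\varepsilon<1$ and $B,\gamma>0$,
\[
GJh\le\varepsilon h,\qquad\hat hJG\le\varepsilon\hat h,\qquad G_n(x,y)\le Bh(x)\hat h(y)(n+1)^{-\gamma}.
\]
Then
\[
0\le K_n(x,y)-G_n(x,y)\le Bh(x)\hat h(y)(n+1)^{-\gamma}\sum_{k\ge1}(k+1)^{1+\gamma}\varepsilon^k .
\]
If moreover $n^\gamma G_n\to\mathcal E$ entrywise, then $n^\gamma K_n\to\sum_{i,j\ge0}(GJ)^i\mathcal E(JG)^j$ entrywise.
\end{lemma}

\begin{proof}
Fix $k$ and the first index $i$ at which $n_i$ is maximal. Then $n_i+1\ge(n+1)/(k+1)$, and $n_i$ is determined by the other durations. Bound $G_{n_i}$ by the hypothesis and sum freely over the other durations. The result is at most
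\[
B\Big(\frac{k+1}{n+1}\Big)^\gamma\big((GJ)^ih\big)(x)\,\big(\hat h(JG)^{k-i}\big)(y)\le B\Big(\frac{k+1}{n+1}\Big)^\gamma\varepsilon^kh(x)\hat h(y).
\]
Summing over $i$ and $k\geq 1$ proves the bound. Now fix $k$, $i$, the other durations and all intermediate positions. For large $n$, the duration $n_i$ is the unique maximum and $n^\gamma G_{n_i}\to\mathcal E$. The estimate above justifies dominated convergence.
\end{proof}

A step law on one of the half-lines is of {\it type Z} if it is centered with finite variance. It is of {\it type O} if it has a finite non-zero mean directed away from the origin, and its jumps towards the origin are square integrable.

\begin{lemma}\label{weights}
Let $s,s'$ satisfy \eqref{X}, and let each of $\mu^s$ and $\mu'^{\,s'}$ be of type Z or O. Put $\rb=\max(L(s),L'(s'))$, and let $s(x)=s$ on $D_-$ and $s(x)=s'$ on $D_+$. Define
\[
\hat h(x)=d(x)e^{-s(x)x},\qquad h(x)=\begin{cases}d(x)e^{s(x)x}&\text{on a half-line of type Z},\\ e^{s(x)x}&\text{on a half-line of type O}.\end{cases}
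\]
Then $\rb^{\,-n}G_n$ and $\rb^{\,-1}J$ satisfy the three inequalities of Lemma \ref{big} with $\gamma=3/2$, with $B$ independent of $N$, and with $\varepsilon=\varepsilon_N\to0$ as $N\to\infty$. The matrices $n^{3/2}\rb^{\,-n}G_n$ converge entrywise. The limit is positive on any half-line of type Z on which the maximum $\rb$ is attained.

If $s=s'=0$ and both laws are of type Z, the inequalities also hold with $h=d^{\,i}$, $\hat h=d^{\,j}$ and $\gamma=(1+i+j)/2$, for $i,j\in\{0,1\}$.
\end{lemma}

\begin{proof}
On $D_-$ we have $G_n(x,y)=L(s)^ne^{s(x-y)}g_n(d(x),d(y))$, where $g_n$ refers to the tilted walk. The same holds on $D_+$ with $s'$ and $L'$. Lemmas \ref{cent} and \ref{drift} give the bound on $\rb^{\,-n}G_n$ and the convergence. For $\tilde G=\sum_n\rb^{\,-n}G_n$ they also give
\[
\tilde G(x,y)\le Ch(x)e^{-s(y)y},\qquad\tilde G(x,y)\le Ce^{s(x)x}\hat h(y).
\]
Hence $\tilde GJh\le C\delta_Nh$ and $\hat hJ\tilde G\le C\delta_N\hat h$, where
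\[
\delta_N=\sum_{w,u\in D}\big(d(w)+d(u)\big)e^{-s(w)w}J(w,u)e^{s(u)u}.
\]
Consider a crossing from $w\in D_-$ to $u\in D_+$, of size $j=u-w>2N$. We have $d(w)+d(u)\le j$ and $-sw+s'u\le\max(s,s')j$, and at most $j$ pairs $(w,u)$ give the same $j$. Crossings in the other direction are symmetric. So $\delta_N$ is at most the part $|j|>2N$ of the series \eqref{X}, and it tends to $0$. For the last assertion, use Lemma \ref{cent} a) and the bound $G(x,y)\le C\min(d(x),d(y))$ in the same way.
\end{proof}

\subsection{A renewal lemma}

We use the strong renewal theorem in the following form \cite[Theorem 1.5]{CD}. If an aperiodic renewal process on $\mathbb N$ has interarrival tail $\sim c/\sqrt n$, then its renewal sequence is $\sim1/(\pi c\sqrt n)$. No local assumption on the interarrival law is needed.

\begin{lemma}\label{ren}
Consider any irreducible, aperiodic, recurrent chain with transition probabilities $p_n$ and invariant measure $\nu$. Let $T$ be its return time to a finite set $A$, and put $\Lambda(z)=\sum_{a\in A}\nu(a)\EE_a[1-z^T]$. Suppose that $\Lambda(z)/\sqrt{1-z}\to\mathbf c\in(0,+\infty]$ as $z\uparrow1$.

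If $\mathbf c<\infty$, then $p_n(x,y)\sim\nu(y)/(\mathbf c\sqrt{\pi n})$ for all $x,y$. If $\mathbf c=\infty$, then $\sum_{k\le n}p_k(x,y)=o(\sqrt n)$.
\end{lemma}

\begin{proof}
Fix $o\in A$ and let $T_o$ be the return time to $o$. Telescoping over the visits to $A$ gives
\[
\EE_o[1-z^{T_o}]=\sum_{a\in A}\EE_o\Big[\sum_{0\le t<T_o}z^t\mathbf 1_{\{X_t=a\}}\Big]\EE_a[1-z^T]\sim\frac{\Lambda(z)}{\nu(o)} .
\]
If $\mathbf c=\infty$, then $\sum_nz^np_n(o,o)=o((1-z)^{-1/2})$. Take $z=1-1/n$ and use irreducibility.

If $\mathbf c<\infty$, Karamata's theorem gives $\PP_o[T_o>n]\sim\mathbf c/(\nu(o)\sqrt{\pi n})$. The strong renewal theorem then proves the claim for $x=y=o$. For general $x,y$, decompose at the first and last visits to $o$. Fatou's lemma gives $\liminf\sqrt n\,p_n(x,y)\ge\nu(y)/(\mathbf c\sqrt\pi)$. On the other hand,
\[
p_{i+n+j}(o,o)=\sum_{x,y}p_i(o,x)p_n(x,y)p_j(y,o),\qquad\sum_{x,y}p_i(o,x)\nu(y)p_j(y,o)=\nu(o).
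\]
Suppose that the upper limit were larger for some pair $(x,y)$, and choose $i,j$ with $p_i(o,x)p_j(y,o)>0$. Fatou's lemma along a subsequence would then contradict the result at $(o,o)$.
\end{proof}

\subsection{The Green function for two media}

Let $U_0=U_0'=\delta_0$. For $k\ge1$ put
\[
U_k(v)=\PP[S_1>0,\dots,S_k>0,\ S_k=v],\qquad U'_k(v)=\PP[S'_1<0,\dots,S'_k<0,\ S'_k=-v].
\]
By duality, $\sum_kU_k$ and $\sum_kU_k'$ are the renewal sequences of the strict ascending ladder heights of $S$ and $-S'$. Define
\[
W_n(x)=\sum_{k=0}^n\sum_{v\ge0}U_k(v-x)U'_{n-k}(v),\qquad W(z,x)=\sum_{n\geq0}z^nW_n(x).
\]
The following computation goes back to Kemperman \cite{Ke}.

\begin{lemma}\label{WH}
Consider the chain with step law $\mu$ on $\{x\le0\}$ and $\mu'$ on $\{x\ge1\}$. For $|z|<1$,
\[
\sum_nz^np_n(x,y)=\sum_{|j|\le|y|}\Delta_{y,j}(z)\,W(z,x-j).
\]
Each $\Delta_{y,j}$ is independent of $x$. It is obtained by sums, products and exponentials from finitely many of the series $\sum_{n\geq1}z^n\PP[S_n=i]/n$ and $\sum_{n\geq1}z^n\PP[S'_n=i]/n$. In particular, $\Delta_{0,0}(z)=\exp\sum_{n\geq1}z^n\PP[S_n=0]/n$.
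\end{lemma}

\begin{proof}
We work with absolutely convergent Laurent series on $|\zeta|=1$. Split $\sum_n\frac{z^n}n\EE[\zeta^{S_n}]$ as $a_++a_-$, according to $S_n\ge1$ or $S_n\le0$. Split the series for $S'$ as $a'_++a'_-$, according to $S_n'\ge0$ or $S'_n\le-1$. Write $\sum_{n,y}z^np_n(x,y)\zeta^y=\Gamma_-+\Gamma_+$, according to $y\le0$ or $y\ge1$. The forward equation reads
\[
\Gamma_-e^{-a_+-a_-}+\Gamma_+e^{-a'_+-a'_-}=\zeta^x .
\]
By the Spitzer--Baxter identity, $e^{a_+}=\sum z^kU_k(v)\zeta^v$ and $e^{a'_-}=\sum z^kU'_k(v)\zeta^{-v}$. Multiplying by $e^{a_++a'_-}$ therefore gives
\[
\Gamma_-e^{a'_--a_-}+\Gamma_+e^{a_+-a'_+}=\sum_jW(z,x-j)\zeta^j .
\]
The first term on the left contains only powers $\le0$ of $\zeta$, and the second only powers $\ge1$. Hence
\[
\Gamma_-=e^{a_--a'_-}\sum_{j\le0}W(z,x-j)\zeta^j,\qquad\Gamma_+=e^{a'_+-a_+}\sum_{j\ge1}W(z,x-j)\zeta^j .
\]
It remains to extract the coefficient of $\zeta^y$.
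\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}: the recurrent cases}\label{s5}

Unprimed symbols $R,\tau,\chi$ now refer to $Y=-S$, and primed ones to $Y=S'$. We have $H_{-S}=H$, and we put $H'=H_{S'}$, which is integrable.

\subsection{Proof of Theorem \ref{T1}(i)}\label{s51}

Assume {\bf M1--M3}. The entry $GJ(x,u)$ is the probability that a sojourn started at $x$ ends with a jump to the point $u$ of the other half-line. This jump occurs at a ladder epoch, and the sojourn contains at most $d(x)$ ladder points. Hence
\[
GJd\le\max\big(\EE[(H-2N)^+],\,\EE[(H'-2N)^+]\big)\,d\le d/2
\]
for $N$ large. Each sojourn is finite, and the expected number of crossings before $T$ is finite. Thus $T<\infty$ almost surely, and $\mathcal X$ is recurrent.

For $x\in D$ define
\[
e_z(x)=\sum_{a\in A}\nu(a)\,\EE_a\Big[\sum_{1\le t<T}z^t\,\mathbf 1\{\text{a sojourn starts at }x\text{ at time }t\}\Big],\qquad e=e_1 .
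\]
Then $e=e^0\sum_k(GJ)^k$, where $e^0(x)=\sum_{a\in A}\nu(a)p(a,x)$. Every row of $p$ has a finite first moment, so $\sum_xe(x)d(x)<\infty$.

Telescope $1-z^T$ over the first step and the sojourns, and use \eqref{tel}. This gives
\begin{equation}\label{Lam}
\Lambda(z)=(1-z)\nu(A)+\EE[1-z^\tau]\sum_{x\in D_-}e_z(x)R_z(d(x))+\EE[1-z^{\tau'}]\sum_{x\in D_+}e_z(x)R'_z(d(x)).
\end{equation}
By Lemma \ref{abel} and monotone convergence, $\Lambda(z)/\sqrt{1-z}$ tends to
\[
\mathbf c=\chi\sum_{x\in D_-}e(x)R(d(x))+\chi'\sum_{x\in D_+}e(x)R'(d(x))\in(0,\infty).
\]
Since $\mathcal X$ is recurrent, $\nu=eG$ on $D$. Lemma \ref{cent} c) and dominated convergence give
\[
\nu(+\infty)=\frac{2\EE[H']}{\sigma'^2}\sum_{x\in D_+}e(x)R'(d(x)).
\]
So the second term of $\mathbf c$ equals $\sigma'\nu(+\infty)/\sqrt2$. In the same way, the first term equals $\sigma\nu(-\infty)/\sqrt2$ if $\mu$ is centered with finite variance. Otherwise it vanishes. Lemma \ref{ren} now yields \eqref{Cy}.

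For the converse we may assume that $\mathcal X$ is recurrent, since otherwise $\sum_kp_k(x,y)<\infty$. Identity \eqref{Lam} still holds. Choose $x_0\in D_-$ with $e(x_0)>0$. For $x\in D_+$ and $a\in M$,
\begin{equation}\label{low}
e(x)\ge\nu(a)p(a,x),\qquad e(x)\ge e(x_0)\,\PP[H=x-x_0].
\end{equation}
If {\bf M1} or {\bf M2} fails, then $\sum_{D_+}e(x)d(x)=\infty$. Since $R'(x)\ge cx$ and $\chi'>0$, identity \eqref{Lam} gives $\mathbf c=\infty$, and Lemma \ref{ren} concludes. If $\mu$ is centered with finite variance and {\bf M3} fails, argue in the same way on $D_-$.\qed

\subsection{Proof of Theorem \ref{T2}}

Take $N$ large enough for Subsection \ref{s51} to apply and for $\varepsilon_N\le1/2$. Extend $G_n$ and $K_n$ by $0$ to $\ZZ^2$. By Lemmas \ref{big} and \ref{weights}, on $D^2$,
\begin{equation}\label{Kb}
0\le K_n-G_n\le\frac{C\varepsilon_N}{\sqrt{n+1}},\qquad K_n(x,y)\le\frac{C\min(d(x),d(y))}{n+1},
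\end{equation}
with $C$ independent of $N$. By Theorem \ref{T1}, $\nu$ is bounded above and bounded away from $0$.

\smallskip\noindent{\it Step 1: first and last visits to $A$.} Let $f_i(x,a)$ be the probability that the chain started at $x$ first visits $A$ at time $i\ge0$, at the point $a$. For $b\in A$ let $\ell_k(b,y)=\PP_b[X_k=y,\ T>k]$. Then
\[
p_n(x,y)=K_n(x,y)+\sum_{i+j+k=n}\ \sum_{a,b\in A}f_i(x,a)\,p_j(a,b)\,\ell_k(b,y).
\]
The sequences
\[
\phi_x(i)=\sum_af_i(x,a),\qquad\psi_y(k)=\frac1{\nu(y)}\sum_b\nu(b)\ell_k(b,y)
\]
are probability distributions. Outside $A$, and for positive times, $f_i=K_{i-1}p$ and $\ell_k=pK_{k-1}$. So \eqref{Kb} and the finite first moments give $\phi_x(i),\psi_y(i)\le C_N/(i+1)$, uniformly in $x,y$. Therefore $\theta_{x,y}=\phi_x*\psi_y$ satisfies $\theta_{x,y}(r)\le C_N/(r+1)$.

By Theorem \ref{T1}, $p_j(a,b)=C_b(1+o(1))/\sqrt{j+1}$ on the finite set $A^2$, and $C_b$ is proportional to $\nu(b)$. Hence, uniformly in $x,y$,
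\begin{equation}\label{conv}
\sqrt n\,(p_n-K_n)(x,y)=C_y\sum_{r\le n}\theta_{x,y}(r)\sqrt{\frac n{n-r+1}}+o(1).
\end{equation}
Indeed, for $r\le n/2$ the relative error tends to $0$. The terms $r>n/2$ give an error at most $C_Nn^{-1/2}\sum_{j\le n/2}o(j^{-1/2})$. The bound on $\theta_{x,y}$ also shows that the terms $r>(1-\delta)n$ contribute $O(\sqrt\delta)$ to \eqref{conv}.

\smallskip\noindent{\it Step 2: scaling limits.} Let $\Theta_t$ be the hitting time of $t$ by standard Brownian motion. We claim that, as $|x|\to\infty$, both $\phi_x$ and $\psi_x$, rescaled by $\bar x^2$, converge to the law of $\Theta_1$.

For $\phi_x$, Donsker's theorem gives the claim for the duration of the first sojourn. The exit position is tight because the ladder heights are integrable. By recurrence, the remaining time needed to reach $A$ is also tight.

For $\psi_y$, fix $q>0$, put $z=e^{-q/\bar y^2}$, and let $y\to+\infty$; the other side is the same. Decomposing at the start of the last sojourn,
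\[
\nu(y)\sum_kz^k\psi_y(k)=\sum_{u\in D_+}e_z(u)\,g^z(d(u),d(y)),\qquad g^z:=\sum_kz^kg_k .
\]
Recall that $e_z\uparrow e$, that $\sum e(u)d(u)<\infty$, and that $g^z(x,\cdot)\le Cx$. So it suffices to prove that $g^z(x,d(y))\to g(x,\infty)e^{-\sqrt{2q}}$ for each fixed $x$.

Fix $l\ge x$. Let $t$ and $w$ be the time and position at which the reversed walk $d(y)-S'$ first enters $(-\infty,l]$. By time reversal,
\[
g^z(x,d(y))=\EE[z^t\,g^z(x,w);\ w\ge1].
\]
As $y\to\infty$, we have $\EE[z^t]\to e^{-\sqrt{2q}}$, and $g^z(x,\cdot)\to g(x,\cdot)$ on $\{1,\dots,l\}$. The overshoot $l-w$ is tight uniformly in $l$ and $y$. Letting $y\to\infty$ and then $l\to\infty$ proves the claim.

\smallskip\noindent{\it Step 3: conclusion.} Take any sequence $(x_n,y_n)$. Pass to a subsequence along which $\bar x_n/\sqrt n$ and $\bar y_n/\sqrt n$ converge in $[0,+\infty]$, and let $t$ be the sum of the two limits. By Step 2, $\theta_{x_n,y_n}$ rescaled by $n$ converges to the law of $\Theta_t$, where $\Theta_0=0$ and $\Theta_\infty=\infty$. The sum in \eqref{conv} therefore tends to
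\[
\EE\big[(1-\Theta_t)^{-1/2};\ \Theta_t<1\big]=e^{-t^2/2}.
\]
This equality is the first passage decomposition of the Gaussian density. Together with \eqref{Kb}, we obtain
\begin{equation}\label{fin}
\limsup_{n\to\infty}\ \sup_{x,y}\Big|\sqrt n\,p_n(x,y)-C_ye^{-(\bar x+\bar y)^2/2n}-\sqrt n\,G_n(x,y)\Big|\le C\varepsilon_N .
\end{equation}

Now apply \eqref{fin} to the classical walk $S'$. It has the same kernel $G_n$ on $D_+$, and its constant is $C_y=1/(\sigma'\sqrt{2\pi})$. By Gnedenko's theorem, $\sqrt n\,G_n$ agrees on $D_+^2$ with the first term in Theorem \ref{T2}. The error is uniform, and its upper limit tends to $0$ as $N\to\infty$. The walk $S$ gives the same conclusion on $D_-^2$. For all other pairs $G_n=0$, and that first term is $O(N/\sqrt n)$. Letting $N\to\infty$ completes the proof.\qed

\section{Proof of Theorems \ref{T1} and \ref{T3}: the transient and exponential cases}\label{s6}

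\subsection{The trichotomy}

\begin{prop}\label{tri}
In the setting of Lemma \ref{weights}, suppose that $\rb$ is attained on a half-line of type Z, and that $\sum_{x\in D}p(a,x)h(x)<\infty$ for $a\in M$. Define $\kappa$ by \eqref{kappa}. Then the conclusion of Theorem \ref{T3} holds.
\end{prop}

\begin{proof}
Fix $x,y$, and take $N$ so large that $x,y\in A$ and $\varepsilon_N<1$. For $a,b\in A$ let $F_n(a,b)=\PP_a[T=n,\ X_n=b]$. Then $F_n=pK_{n-2}p$ for $n\ge2$.

The sum $\sum_{u\in D}p(a,u)h(u)$ is finite for every $a\in A$. For $a\notin M$ this follows from \eqref{X} and the integrability of the tilted laws. That integrability also gives $\sum_{u\in D}\hat h(u)p(u,b)<\infty$ for $b\in A$. Lemmas \ref{big} and \ref{weights} and dominated convergence now yield
\[
n^{3/2}\rb^{\,-n}F_n\longrightarrow\mathcal F
\]
for a finite non-negative matrix $\mathcal F$. By irreducibility, some excursion from $A$ to $A$ visits the half-line on which the limit in Lemma \ref{weights} is positive. Hence $\mathcal F\ne0$.

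The finite matrix $F(z)=\sum_nz^nF_n$ is irreducible for $0<z\le1/\rb$. Its Perron root $r(z)$ is continuous, and $r(0)=0$. Put $\tilde F=F(1/\rb)$ and $r=r(1/\rb)$. The matrix $\tilde F/r$ is diagonally conjugate to an irreducible stochastic matrix. If $(q_k)_{k\ge1}$ is the law of the return time to $0$ for that matrix, then $\kappa=\sum_kq_kr^k$. Thus $\kappa-1$ and $r-1$ have the same sign.

\smallskip\noindent{\it Case $r<1$.} Apply Lemma \ref{big} on the set $A$, with $\rb^{\,-n-1}F_{n+1}$ in place of $G_n$ and the identity in place of $J$. As weights take the right and left Perron vectors of $\tilde F$, and take $\varepsilon=r$. Then \eqref{K} equals $\rb^{\,-n-1}p_{n+1}$ on $A^2$. Therefore
\[
n^{3/2}\rb^{\,-n}p_n\longrightarrow(I-\tilde F)^{-1}\mathcal F(I-\tilde F)^{-1}\quad\text{on }A^2,
\]
and all entries of the limit are positive.

\smallskip\noindent{\it Case $r\ge1$.} Choose $z_0\le1/\rb$ with $r(z_0)=1$, taking $z_0=1/\rb$ if $r=1$. Let $f>0$ satisfy $F(z_0)f=f$. Extend $f$ to $\ZZ$ by $f(u)=\EE_u[z_0^Tf(X_T);T<\infty]$. Then $z_0pf=f$, and by irreducibility $f$ is finite and positive.

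The Doob transform $p^*(u,w)=z_0p(u,w)f(w)/f(u)$ defines an irreducible aperiodic chain, and
\[
p_n(x,y)=z_0^{-n}f(x)p_n^*(x,y)/f(y).
\]
Its return matrices to $A$ are $z_0^nF_n(a,b)f(b)/f(a)$. Their sum over $n$ is stochastic, so the transformed chain is recurrent.

If $r>1$, then $z_0<1/\rb$ and the return time to $A$ has exponential tails. The transformed chain is positive recurrent, so $p_n^*(x,y)$ has a positive limit. This is the first regime, with $\rho_{\mathcal X}=1/z_0$.

If $r=1$, then $\PP^*_a[T=n]=(c_a+o(1))n^{-3/2}$, where the constants $c_a\geq 0$ are not all zero. Hence $\EE_a^*[1-z^T]=(2\sqrt\pi\,c_a+o(1))\sqrt{1-z}$. Lemma \ref{ren} gives the second regime.
\end{proof}

Theorem \ref{T3} is the case $(s,s')=(\lambda,\lambda')$ of this proposition.

\subsection{Proof of Theorem \ref{T1}(ii)}

Assume {\bf M1} and {\bf M2}. Proposition \ref{tri} applies with $s=s'=0$ and $\rb=1$, the left side being of type O and the right side of type Z. The chain is transient, because a sojourn in $D_-$ is infinite with positive probability. So $\kappa<1$, and $n^{3/2}p_n(x,y)$ has a finite positive limit.

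Suppose now that {\bf M1} or {\bf M2} fails. Let $\tilde e(u)$ be the expected number of sojourns that start at $u\in D_+$, for the chain started at $x$. As in \eqref{low}, $\sum_u\tilde e(u)d(u)=\infty$. For $y\in D_+$, decompose at the start of the last sojourn. Fatou's lemma and Lemma \ref{cent} b) give
\[
\liminf_n n^{3/2}p_n(x,y)\ge\hat R'(d(y))\sum_{u\in D_+}\tilde e(u)R'(d(u))=+\infty .
\]
By irreducibility, the same holds for every $y\in\ZZ$.\qed

\subsection{The case of three media}\label{three}

Assume {\bf C} with $m=0$, and put $\mu_0=p(0,\cdot)$. Let $\varphi_z(x)$ be the generating function of the first time $n\ge0$ at which the chain started at $x$ visits $0$. It does not depend on $\mu_0$, and
\[
\kappa=\rb^{\,-1}\sum_y\mu_0(y)\,\varphi_{1/\rb}(y).
\]
Lemma \ref{WH} with $y=0$ gives $W(z,x)=\varphi_z(x)W(z,0)$. This is an identity between power series with non-negative coefficients, and it determines $\varphi$ from the ladder variables of $S$ and $S'$. It takes a simple form in the following two situations.

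$\bullet$ Suppose that $L(t)\le\rb$ and $L'(t')\le\rb$ for some $t'<t$. This holds, for instance, when the two drifts point away from the origin. By tilting, $\sum_k\rb^{\,-k}U_k(v)\le e^{-tv}$ and $\sum_k\rb^{\,-k}U'_k(v)\le e^{t'v}$. Hence $W(1/\rb,0)<\infty$ and
\[
\kappa=\frac{\sum_y\mu_0(y)W(1/\rb,y)}{\rb\,W(1/\rb,0)} .
\]

$\bullet$ Suppose that $\lambda=\lambda'$ and $L(\lambda)=L'(\lambda)$. The tilted chain is recurrent by Theorem \ref{T1}. Hence $\varphi_{1/\rb}(y)=e^{\lambda y}$ and $\kappa=\rb^{\,-1}\sum_y\mu_0(y)e^{\lambda y}$. If $\lambda\neq0$, all three regimes of Theorem \ref{T3} therefore occur as $\mu_0$ varies, with $\mu$ and $\mu'$ fixed.

\section{Proof of Theorem \ref{T4}: the stable case}\label{s7}

\subsection{Preliminary estimates}

Put $\pi_k=\sum_vU_k(v)$ and $\hat\pi_k=\PP[S_1\le0,\dots,S_k\le0]$. We use the following results from Vatutin and Wachtel \cite{VW}, and their analogues for $-S'$.
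\begin{enumerate}
\item[(V1)] $V$ is regularly varying with index $\beta$. Moreover $\pi_k\sim cV(c_k)/k$, and $k\pi_k\hat\pi_k$ has a positive finite limit.
\item[(V2)] $\sup_v|c_kU_k(v)/\pi_k-q(v/c_k)|\to0$, where $q$ is the density of the stable meander at time $1$. This density is bounded, satisfies $q(t)\sim ct^\beta$ as $t\downarrow0$, and is continuous (for continuity see \cite{CM}).
\item[(V3)] $U_k(v)\le CV(v)/(kc_k)$ for all $k\ge1$ and $v\ge0$.
\end{enumerate}
We also use the classical bounds $\sup_v\PP[S_n=v]\le C/c_n$ and $\EE[\max_{k\le n}|S_k|^\gamma]\le Cc_n^\gamma$ for $\gamma<\alpha$.

\begin{lemma}\label{tail}
Let $0<\gamma<\alpha$. Then
\begin{equation}\label{mom}
\sum_{k\le n}\sum_vU_k(v)\big(1+(v/c_n)^\gamma\big)\le CV(c_n).
\end{equation}
Moreover $U_k(v)\le C\pi_nc_n^{-1}(c_n/v)^\gamma$ for $n/2\le k\le n$ and $v\ge1$.
\end{lemma}

\begin{proof}
Decomposing at the last minimum of $S$ on $[0,n]$,
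\[
\sum_{k\le n}\hat\pi_{n-k}\sum_vU_k(v)\big(1+(v/c_n)^\gamma\big)=1+c_n^{-\gamma}\,\EE\big[(S_n-\min_{k\le n}S_k)^\gamma\big]\le C .
\]
Since $\hat\pi_{n-k}\ge\hat\pi_n\ge c/V(c_n)$, this proves \eqref{mom}.

By \eqref{mom} and (V1), for large $n$ some $i\in[n/8,n/4]$ satisfies $\sum_wU_i(w)(1+(w/c_n)^\gamma)\le C\pi_n$. For $n/4\le l\le n$ and $w\geq1$ we have $\PP[S_l=w]\le Cc_n^{-1}(c_n/w)^\gamma$. Indeed, one half of the path must have an increment of at least $w/2$; apply Markov's inequality to that half and the local bound to the other. Finally,
\[
U_k(v)\le\sum_wU_i(w)\,\PP[S_{k-i}=v-w].
\]
Use the moment bound on $U_i$ for $w\ge v/2$, and the bound on $\PP[S_l=\cdot\,]$ for $w<v/2$.
\end{proof}

\subsection{The asymptotics of $W_n$}

Put $\omega_n=V(b_n)V'(b_n)/(nb_n)$.

\begin{prop}\label{W}
$W_n(x)/\omega_n$ converges to a positive finite limit that does not depend on $x$.
\end{prop}

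\begin{proof}
The definition of $W_n$ is symmetric under $(S,S',x)\mapsto(-S',-S,-x)$. So we may assume that $c'_n/c_n\to r\in(0,+\infty]$. Then $\alpha'\le\alpha$, and we can fix $\gamma\in(\beta',\alpha)$. By (V1), $\omega_n$ is asymptotic to a constant multiple of $\pi_nV'(c_n)/c_n$. Write $W_n(x)=I_n+I_n'$, where
\[
I_n=\sum_{j\le n/2}\sum_vU'_j(v)\,U_{n-j}(v-x),\qquad I'_n=\sum_{k<n/2}\sum_vU_k(v-x)\,U'_{n-k}(v).
\]

By Lemma \ref{tail}, the terms of $I_n$ with $v>Bc_n$ contribute at most
\[
\frac{C\pi_n}{c_n}\sum_{v>Bc_n}\Big(\frac{c_n}v\Big)^\gamma\sum_jU'_j(v).
\]
Since $\gamma>\beta'$, a dyadic decomposition and Potter's bounds show that this is at most $\eta(B)\omega_n$, where $\eta(B)\to0$ as $B\to\infty$.

For the other terms, define measures on $[0,1/2]\times[0,\infty)$ by
\[
\mathfrak m_n=\frac1{V'(c_n)}\sum_{j\le n/2}\sum_vU_j'(v)\,\delta_{(j/n,\,v/c_n)} .
\]
Their mass on $\{t\le B\}$ is bounded in $n$. By (V1) and (V2), the terms with $v\le Bc_n$ sum to
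\[
\frac{\pi_nV'(c_n)}{c_n}\Big(\int_{t\le B}\Psi\,d\mathfrak m_n+o(1)\Big),\qquad\Psi(s,t)=(1-s)^{(\beta-1)/\alpha-1}\,q\big(t(1-s)^{-1/\alpha}\big).
\]
It remains to find the vague limit of $\mathfrak m_n$ and to treat $I_n'$.

\smallskip\noindent{\it Case $r<\infty$.} Here $\alpha=\alpha'$. By (V1) and (V2) for $-S'$, the measures $\mathfrak m_n$ converge to
\[
c\,s^{\beta'/\alpha-1}\,ds\ \PP[rs^{1/\alpha}\mathcal M'\in dt],
\]
where $\mathcal M'$ is the meander variable of $-S'$. Both meander densities are positive near $0$, so $\Psi$ has a positive integral. Thus $I_n/\omega_n$ has a positive finite limit independent of $x$. By symmetry, so does $I_n'/\omega_n$.

\smallskip\noindent{\it Case $r=\infty$.} By (V3), for fixed $\delta,B>0$,
\[
\sum_{j\ge\delta n}\ \sum_{v\le Bc_n}U'_j(v)\le Cc_nV'(c_n)\sum_{j\ge\delta n}\frac1{jc'_j}\le CV'(c_n)\frac{c_n}{c'_n}=o(V'(c_n)).
\]
Hence $\mathfrak m_n$ converges vaguely to $\delta_0(ds)\,\beta't^{\beta'-1}dt$. Again $I_n/\omega_n$ has a positive finite limit independent of $x$. For $I_n'$, use (V3), Potter's bound $V'(v)\le CV'(c_n)(1+(v/c_n)^\gamma)$, and \eqref{mom}. They give
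\[
I_n'\le C\,\frac{V(c_n)V'(c_n)}{nc_n'}=o(\omega_n).\qedhere
\]
\end{proof}

\subsection{End of the proof}

The sequence $1/(nb_n)$ is regularly varying with index less than $-1$. So the sequences that are $O(1/(nb_n))$ form a Banach algebra under convolution. This algebra contains $\PP[S_n=i]/n$ and $\PP[S'_n=i]/n$ for every $i$. It therefore contains the sequence $(\Delta_n)$ of coefficients of each series $\Delta_{y,j}$ in Lemma \ref{WH}.

Let $c_*$ be the limit in Proposition \ref{W}. Since $\omega_n$ is regularly varying, dominated convergence gives
\[
\frac1{\omega_n}\sum_{i\le n/2}\Delta_iW_{n-i}(x-j)\longrightarrow c_*\Delta_{y,j}(1).
\]
The terms $i>n/2$ contribute at most
\[
\frac C{nb_n}\Big(1+\sum_{1\le k\le n}\frac{V(b_k)V'(b_k)}{kb_k}\Big)=o(\omega_n),
\]
because $\sum_k1/(kb_k)<\infty$ and $VV'$ increases to infinity. By Lemma \ref{WH},
\[
p_n(x,y)/\omega_n\longrightarrow C_y:=c_*\sum_j\Delta_{y,j}(1).
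\]
The limit does not depend on $x$, and $C_0=c_*\Delta_{0,0}(1)>0$. The inequality $p_{n+i}(x,y)\ge p_n(x,0)p_i(0,y)$ and irreducibility give $C_y>0$ for every $y$. The index of $\omega_n$ follows from (V1), since $b_n$ has index $1/\max(\alpha,\alpha')$.\qed

\end{document}
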